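\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathfrak{D}}

\begin{document}

\title{Birth and persistence of C-type renormalisation two-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rahman, Pickett and Burbanks proved that the period-doubling renormalisation operator for maps of the plane has a two-cycle of C-type, with critical points of degree $d=2$. It has been conjectured that this cycle belongs to a family, parametrised by $d$, which is born from the FS-type fixed point through a period-doubling bifurcation of the operator itself.

We establish both ends of this picture. The known cycle continues analytically to all real degrees near $2$. The FS-type fixed point continues down to a degree $d_c\in(1.8,2)$ at which a simple eigenvalue passes through $-1$, and there an arc of bidirectionally coupled two-cycles is born. We determine the expanding spectrum of the fixed point, and that of the new cycles apart from one eigenvalue near $1$. We do not prove that the two families of cycles join, or that the cycles are hyperbolic.
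\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} Primary 37E20; Secondary 37G10.

\section{Introduction}

\paragraph{Critical scaling in two variables.}
Universal scaling in period-doubling cascades is governed by periodic orbits of a renormalisation group (RG) transformation. For unimodal maps the orbit is Feigenbaum's fixed point. For planar maps with a fold, Kuznetsov and Sataev~\cite{KS} found numerically an orbit of period two, called the C-type cycle. There is also a fixed point, of FS-type, in which the second variable sums a function along the orbit of the first.

Kuznetsov, Mailybaev and Sataev~\cite{KMS} observed that the FS-type fixed point has an eigenvalue near $-1.018$. They let the degree $d$ of the critical point vary, and gave numerical and perturbative evidence for the following picture. At a degree $d_c\approx1.984$ this eigenvalue equals $-1$. A family of two-cycles is born there, and at $d=2$ it passes through the C-type cycle.

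\paragraph{Earlier rigorous work.}
Computer-assisted proofs give Feigenbaum's fixed point (Lanford~\cite{Lan}), the FS-type fixed point (Burbanks and Osbaldestin~\cite{BO}) and the C-type cycle (Rahman, Pickett and Burbanks~\cite{RPB}), all for $d=2$. The last paper leaves the bifurcation open, and proposes persistence in $d$, by the implicit function theorem, as a first step. In one variable, non-integer degrees were treated by Epstein~\cite{Eps}, whose use of the inverse function we follow, and by Eckmann and Epstein~\cite{EE}, who wrote the linearised operator as an action on vector fields. Cruz and Smania~\cite{CS} and Gorbovickis and Yampolsky~\cite{GY} continued the theory to degrees sufficiently close to even integers. Reaching $d_c$ requires an explicit range of degrees.

\paragraph{Contribution.}
Theorem~\ref{thm:persist} extends the existence theorem of~\cite{RPB} to an interval of degrees. The obstacle is that $|t|^d$ is not analytic at $t=0$, and we show that this singularity can be avoided. Theorem~\ref{thm:fs} continues the FS-type fixed point, describes its spectrum, and proves that an eigenvalue crosses $-1$. In particular this fixed point is hyperbolic at $d=2$, with four expanding directions. Theorem~\ref{thm:birth} proves that two-cycles are born at the crossing. No new machine computation is used. The decimal bounds below are rounded outwards and can be checked with a calculator.

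\subsection{Overview}
Section~\ref{sec:rg} defines the operator and lists the results that we quote, and Section~\ref{sec:spaces} describes the function spaces. Section~\ref{sec:fold} concerns the cycle of~\cite{RPB}. Sections~\ref{sec:oned} and~\ref{sec:sum} contain the estimates for $1.8\le d\le2$. The theorems are stated and proved in Section~\ref{sec:results}, and Section~\ref{sec:concl} records what remains open.

\section{Renormalisation group transformation}\label{sec:rg}

We consider maps $(x,y)\mapsto P(|x|^d,y)$, where $P=(G,F)$. Composing such a map with itself and rescaling both variables gives the following operator.

\begin{defn}
Put $(a,b)=P(|G(0,0)|^d,F(0,0))$ and
\[
\Delta(X,Y)=(|a|^dX,\,bY),\qquad \Theta=(|G\circ\Delta|^d,\,F\circ\Delta).
\]
The renormalisation of $P$ is $T_d(P)=(a^{-1}G\circ\Theta,\;b^{-1}F\circ\Theta)$.
\end{defn}

Thus $T_d(P)(0,0)=(1,1)$, and $d=2$ gives the operator of~\cite{RPB}. A fixed point is of \emph{FS-type} if $P=(G(X),\,Y+\phi(G(X)))$. Then $G(0)=\phi(1)=1$ and
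\begin{equation}\label{eq:feig}
G\bigl(|G(|a|^dX)|^d\bigr)=aG(X).
\end{equation}

\subsection{Known results for $d=2$}

\begin{enumerate}
\item[(A)] \cite[Theorem 1 and its proof]{RPB}. There is a real two-cycle $(P_1^*,P_2^*)$, holomorphic on bidiscs $\Omega_1,\Omega_2$ that contain $(0,0)$ and $(1,1)$. The maps $\Delta,\Theta$ formed from $P_k^*$ send $\Omega_{3-k}$ into a compact subset of $\Omega_k$. The linearised cycle equations have no nonzero solution holomorphic near the closed bidiscs, because the quasi-Newton operator of~\cite{RPB} has derivative of norm less than one. The scaling constants are
\[
1/a_1=-2.000\ldots,\quad 1/b_1=-7.646\ldots,\quad 1/a_2=-3.282\ldots,\quad 1/b_2=-2.892\ldots.
\]
\item[(B)] \cite{Lan,BOT}. Equation~\eqref{eq:feig} has an analytic solution
\[
G=1-1.5276X+0.1048X^2+0.0267X^3-0.0035X^4+\cdots,\qquad a=-0.39953\ldots.
\]
The enclosures of its coefficients give $G'<-1.2$ and $0<G''<0.4$ on $[0,1]$. The linearised operator has exactly one eigenvalue outside the open unit disc, the simple eigenvalue $\delta=4.6692\ldots$.
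\item[(C)] \cite{BO}. With this $G$ there is an analytic FS-type fixed point, and $1/b=-4.586\ldots$.
\end{enumerate}

\section{Function spaces and domain extension}\label{sec:spaces}

We use bounded holomorphic functions that are real at real points, and complexify when discussing spectra. We read $|t|^d$ as $(t^2)^{d/2}$. Call a bounded open set $U\ni(0,0)$ \emph{good} for a fixed point $P$ if $P$ is holomorphic near $\overline U$, both $\Delta$ and $\Theta$ send $\overline U$ into $U$, and $\operatorname{Re}(G\circ\Delta)^2>0$ on $\overline U$. The last condition is unnecessary if $d$ is held equal to $2$. On a good set, $T_d(P)$ is jointly analytic in $(d,P)$ near the fixed point and has compact derivative. This is the standard domain extension argument~\cite{Mac}. It applies equally in one variable, and to a two-cycle viewed as a fixed point on the disjoint union of two domains.

The derivative $\D T_d(P)$ is a sum of weighted compositions with $\Delta$ and $\Theta$ and a finite-rank term that involves only values at $(0,0)$ and $(1,1)$. Suppose that $U'\subset U$ are good and that all sufficiently long compositions of $\Delta$ and $\Theta$ send $\overline U$ into $U'$. Iterating the eigenvalue equation then continues each generalised eigenvector with nonzero eigenvalue from $U'$ to a neighbourhood of $\overline U$. So the nonzero spectrum, with multiplicities, does not depend on which of the two sets is used.

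\section{The attractor of the quadratic cycle}\label{sec:fold}

Regard the cycle in (A) as one pair $P^*=(G,F)$ on $\Omega=\Omega_1\sqcup\Omega_2$. The maps $\Delta,\Theta$ exchange the components and contract the Kobayashi metric uniformly. They therefore have an attractor $K=\Delta K\cup\Theta K$. It is a compact real set, containing $(0,0)$ and $(1,1)$ in each component.

\begin{lem}\label{lem:fold}
The function $\widetilde G=G\circ\Delta$ has no zero on $K$.
\end{lem}

\begin{proof}
Let $J=\det DP^*$. The chain rule gives
\begin{equation}\label{eq:jac}
J=2a\,\widetilde G\cdot(J\circ\Delta)\cdot(J\circ\Theta),
\end{equation}
with $a=a_k$ on $\Omega_{3-k}$. We first show that $J$ does not vanish identically on either component. Otherwise, by~\eqref{eq:jac}, it does so on $\Omega_1$. There $\Psi=\Theta^2$ has a globally attracting fixed point $p$, and
\[
P_1^*\circ\Psi=(AG,BF),\qquad A=a_1a_2,\quad B=b_1b_2 .
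\]
So $P_1^*(p)=0$. Choose a line through $p$ on which $G$ and $F$ are nonconstant, with a local parameter $t$ in which $G=t^m$ and $F=f(t)\sim\kappa t^l$, $\kappa\ne0$. Put $\Pi(\xi,\eta)=\prod_{t^m=\xi}(\eta-f(t))$. Near a point $t\neq0$ of the line, $F$ is a function of $G$, since $J\equiv0$. Hence $\Pi\circ P_1^*$ vanishes there, and so it vanishes near $p$.

Evaluating at $\Psi^n(z)$, for $z\in\Omega_1$ with $G(z)\ne0$, gives
\[
B^n|F(z)|\sim|\kappa|\,\bigl(A^n|G(z)|\bigr)^{l/m}\qquad(n\to\infty).
\]
The choice $z=(0,0)$ shows that $|\kappa|=1$ and $l/m=\log B/\log A<2$. The choice $z=(1,1)$ then gives $|b_1|=|a_1|^{l/m}>a_1^2$, contrary to (A).

Now suppose that $\widetilde G(z_0)=0$ with $z_0\in K$. For each $n$ write $z_0=w_n(z_n)$, where $z_n\in K$ and $w_n$ is a composition of length $n$. By iteration of~\eqref{eq:jac}, every product of distinct members of the sequence $\widetilde G\circ w_n$ divides $J$. About a limit point of $(z_n)$ choose linear coordinates and a bidisc $D'\times D''$ with $J\ne0$ on $\partial D'\times\overline{D''}$. For $J$, and for each of its factors, the number of zeros on $D'\times\{y\}$ is finite and independent of $y$. Infinitely many of the factors $\widetilde G\circ w_n$ contribute at least one zero, which is impossible.
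\end{proof}

\section{The one-dimensional fixed point}\label{sec:oned}

In Sections~\ref{sec:oned} and~\ref{sec:sum} we take $1.8\le d\le2$. By a \emph{solution} we mean a function $G$, real analytic near $[0,1]$ and satisfying~\eqref{eq:feig}, with $G'<0$, $G(0)=1$, $G(1)=a=-\lambda\in(-1,0)$ and $G(\tau)>0$, where $\tau=\lambda^d$. Let $u=G^{-1}$ on $I=[a,1]$. The increasing map $\sigma(z)=G(\tau u(z))$ satisfies
\[
u\circ\sigma=\tau u,\qquad \sigma(z)^d=u(az),\qquad\sigma(1)=1,\qquad\sigma'(1)=\tau .
\]
Put $\rho=\lambda/d$, $Q=\lambda-\rho$, and
\[
V=-\frac{u}{u'},\qquad W=\frac{V}{1-z},\qquad\nu=-\frac{u''}{u'},\qquad\omega=-\frac{\sigma''}{\sigma'} .
\]
The Schwarzian derivatives of $u$ and $\sigma$ are $S=-\nu'-\nu^2/2$ and $S_\sigma=-\omega'-\omega^2/2$. Differentiation gives
\begin{gather}
\sigma'=\frac{\rho\,\sigma}{V(az)},\qquad V\circ\sigma=\sigma'V,\qquad V(z)=\int_z^1e^{-\int_z^t\nu}\,dt,\label{eq:V}\\
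\omega=\frac{Q}{V(az)}-\lambda\nu(az),\qquad\nu=\omega+\sigma'\,\nu\circ\sigma,\label{eq:nu}\\
S_\sigma=\lambda^2S(az)+\frac{\lambda^2-\rho^2}{2V(az)^2},\qquad S=S_\sigma+\sigma'^2\,S\circ\sigma.\label{eq:S}
\end{gather}
Write $s=\sigma(0)$, $\sigma_1=\sigma'(0)$ and $\omega_0=\omega(0)$. By~\eqref{eq:V},
\begin{equation}\label{eq:s}
V(a)=\rho/\tau,\qquad V(s)=\sigma_1V(0)=\rho s,\qquad 1-s=\frac{\rho}{W(s)+\rho}.
\end{equation}

\subsection{A priori bounds}

Call a solution \emph{admissible} if $0.15\le\tau\le0.17$ and $0\le\nu\le0.3$ on $I$. The range of $\tau$ and $d$ gives
\begin{gather*}
0.3485\le\lambda\le0.4124,\qquad0.1936\le\rho\le0.2077,\qquad\lambda^2\le\tau\le0.455\lambda,\\
\tfrac49\lambda\le Q\le\tfrac12\lambda,\qquad W(a)\ge0.8585 .
\end{gather*}

\begin{lem}\label{lem:bounds}
For an admissible solution, the inequalities defining admissibility are strict. The functions $\nu,\omega,\sigma',V$ are positive on $[a,1)$ and decreasing, $W\le1$ is increasing, and $0<S_\sigma<S$. Moreover
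\[
0.825\le s\le0.838,\qquad\omega_0\ge0.105,\qquad\sigma_1\ge0.162,\qquad\sigma_1\ge\frac{\rho^2}{(1+\rho)^2\tau},
\]
and the following upper bounds hold:
\[
\begin{array}{c|cccccc}
&\nu&\omega&\sigma'&S&|(z\nu)'|&1/(2W)\\\hline
[a,0]&0.257&0.230&0.208&0.131&0.327&0.583\\
{[0,1]}&0.188&0.161&0.189&0.103&0.188&0.549
\end{array}
\]
\end{lem}

\begin{proof}
\emph{Signs.} By~\eqref{eq:V}, $V\ge0.73$ on $aI=[a,a^2]$. Hence $\sigma'<0.29$ and $\sigma(I)\subset[0.59,1]$. Evaluating~\eqref{eq:S} at a minimum point of $S$ shows that $S>0$, so $S_\sigma>0$. Thus $\nu$ and $\omega$ decrease. Since $\omega(1)=(1-\tau)\nu(1)\ge0$, $\sigma'$ decreases too. The claims about $V$ and $W$ follow from~\eqref{eq:V} and $V'=\nu V-1$. Also
\begin{equation}\label{eq:Vlow}
V(z)\ge\int_0^{1-z}e^{-\nu(z)t}\,dt,\qquad W(z)\ge1-\tfrac12\nu(z)(1-z).
\end{equation}

\emph{Values at the origin.} From~\eqref{eq:s}, $s\le1/(1+\rho)$. Hence $\rho s\le0.172$ and $\sigma_1\ge1-s\ge0.162$. By~\eqref{eq:nu},
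\[
(1+\lambda)\nu(0)=\frac Q{V(0)}+\sigma_1\nu(s),\qquad(1+\lambda)\omega_0=\frac Q{V(0)}-\lambda\sigma_1\nu(s).
\]
Use $\nu(s)\le\nu(0)$, \eqref{eq:s}, \eqref{eq:Vlow} and $Q/(1+\lambda)\le0.146$ in the first identity. This gives $\nu(0)(0.872-\nu(0)/2)\le0.146$, so $\nu(0)\le0.188$. Then~\eqref{eq:Vlow} gives $V(0)\ge0.911$ and $V(a^2)\ge0.768$. Hence $\sigma_1\le0.189$, and the second identity gives $0.105\le\omega_0\le0.161$. From~\eqref{eq:s} and~\eqref{eq:Vlow} we obtain in turn $1-s\le0.186$, $W(s)\ge0.9825$ and
\begin{equation}\label{eq:1s}
1-s\le0.1746 .
\end{equation}
Since $S_\sigma>0$, the function $\sigma'^{-1/2}$ is concave. Comparison with its chord on $[0,1]$ gives $(1-s)^2\le\sigma_1\tau$, and hence the second lower bound for $\sigma_1$.

\emph{The table.} As $\sigma'(a)<\lambda$ and $\nu(\sigma(a))\le\nu(a^2)$, \eqref{eq:nu} gives
\begin{equation}\label{eq:nua}
\omega\le\nu\le Q/0.768\le0.269\quad\text{on }I.
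\end{equation}
So $\sigma'(a)\le0.189\,e^{0.269\lambda}\le0.212$. Let $S_-$ and $S_+$ be the maxima of $S$ on $[a,0]$ and $[0,1]$. By~\eqref{eq:S},
\[
S_+\le0.0769+0.17S_-+0.036S_+,\qquad S_-\le0.1081+0.215S_+ .
\]
Thus $S_+\le0.103$ and $S_-\le0.131$. It follows that $|\nu'|,|\omega'|\le0.1672$ on $[a,0]$ and $|\nu'|\le0.121$ on $[0,1]$. Integration from $0$ gives the entries for $\nu$ and $\omega$, and then those for $\sigma'$ and $(z\nu)'$. The last column comes from $W(a)$ and $W(0)=V(0)$.

\emph{Strictness.} By~\eqref{eq:nu} and~\eqref{eq:nua},
\[
\omega(1)=(d-1)\tau-\lambda\nu(a)\ge0.8\,(\tau-0.112)>0 .
\]
So $0<\nu<0.3$. If $\tau=0.17$, then $\omega(1)\ge0.046$ and $-\omega'\ge S_\sigma\ge(d^2-1)\tau^2/2\ge0.032$. Therefore
\[
1-s=\tau\int_0^1e^{\int_z^1\omega}dz\ge\tau\Bigl(1+\int_0^1z\,\omega\,dz\Bigr)>0.1748,
\]
contrary to~\eqref{eq:1s}. Finally, since $W$ increases,
\[
\log(1+\rho)\le-\log s=\tau\int_0^1\frac{V(a)}{V(az)}\,dz\le\tau\,\frac{1+\lambda}{\lambda}\log(1+\lambda).
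\]
If $\tau=0.15$, then $\lambda\le0.3873$. The right side is then less than $0.176$, while the left side exceeds $0.1769$.
\end{proof}

\subsection{The linearised operator}

Write a perturbation of $G$ as $w\circ G$. If the scaling $a$ is held fixed, the linearised operator is
\[
Lw=\frac{w\circ\sigma}{\sigma'}+\frac{w(az)}a .
\]
The function $e=z+d\,V$ generates rescalings of $x$. By~\eqref{eq:V} it satisfies $Le=e$ and $e(1)=1$. Varying $a$ adds a multiple of $e$, so the derivative of the normalised operator is $\widehat Lw=Lw-(Lw)(1)\,e$. The nonzero spectrum of $L$ consists of that of $\widehat L$ together with $1$.

\begin{lem}\label{lem:L}
At an admissible solution, $\widehat L$ has no eigenvalue of modulus one. Every real eigenvalue $\zeta$ satisfies $\zeta\le1/\tau-1/\lambda+1.2$, and hence $\tau\zeta<0.8$.
\end{lem}

\begin{proof}
Let $\widehat Lw=\zeta w$ with $\zeta\neq0$, so that $w(1)=0$. Put $h=w/V$ and $j=\nu w-w'$. Then $(uh)'=u'j$, whence
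\[
h'(z)=\frac1{u(z)V(z)}\int_z^1j'u .
\]
As $u$ is convex, $|h'(z)|\le(2W(z))^{-1}\max_{[z,1]}|j'|$. Put $c=Q+\rho\,\sigma\,\nu\circ\sigma$. Using~\eqref{eq:V} and~\eqref{eq:nu}, the eigenvalue equation becomes
\[
\zeta j=j\circ\sigma+j(az)-\lambda^{-1}c\,h(az)+\frac{h(a)}{d\,\tau}\,(z\nu+d-1).
\]
Differentiating,
\begin{equation}\label{eq:j}
\zeta j'=\sigma'\,j'\circ\sigma-\lambda j'(az)+c\,h'(az)-\lambda^{-1}c'h(az)+\frac{h(a)}{d\,\tau}(z\nu)'.
\end{equation}
Evaluating the original equation at $z=a$ gives
\begin{equation}\label{eq:ha}
(\zeta-\delta_0)h(a)=\int_{a^2}^{\sigma(a)}h'-(\gamma-1)\int_a^{a^2}h',
\end{equation}
where $\gamma=V(a^2)/(\lambda V(a))$ and $\delta_0=1/\tau-\gamma$.

Since $1\le W(a^2)/W(a)\le1.165$, we have
\[
1+0.494/\tau\le\delta_0\le1/\tau-1/\lambda+1,\qquad0\le(\gamma-1)(a^2-a)\le0.554 .
\]
Also $\sigma(a)-a^2\le1-\tau(1+\lambda)-\lambda^2\le0.677$. Let $N$ and $N_+$ be the maxima of $|j'|$ on $I$ and $[0,1]$, and put $H=|h(a)|/\tau$. These numbers do not all vanish unless $w=0$. From~\eqref{eq:ha},
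\begin{equation}\label{eq:H}
|\zeta-\delta_0|\,\tau H\le0.323N+0.372N_+ .
\end{equation}
The table gives $0<c\le0.246$, $|c'|/\lambda\le0.022$ and $|h(az)|\le0.17H+0.34N$. Hence~\eqref{eq:j} yields
\begin{align}
|\zeta j'|&\le0.189N_++0.564N+0.109H\quad\text{on }[0,1],\label{eq:r1}\\
|\zeta j'|&\le0.756N_++0.008N+0.186H\quad\text{on }[a,0].\label{eq:r2}
\end{align}

If $|\zeta|=1$, then~\eqref{eq:H} gives $H\le0.654N+0.754N_+$. Now~\eqref{eq:r1} gives $N_+\le0.872N$, and~\eqref{eq:r2} gives $|j'|\le0.92N$ on $[a,0]$. So $N=H=0$ and $w=0$.

If $\zeta\ge1/\tau-1/\lambda+1$, then $\tau\zeta\ge0.545+\tau$. Inequalities~\eqref{eq:r1} and~\eqref{eq:r2} give $N\le0.321\,\tau H$, and then $N_+\le0.21\,\tau H$. So $\zeta\le\delta_0+0.2$ by~\eqref{eq:H}. Finally, $1-\tau/\lambda+1.2\tau\le1-\sqrt\tau+1.2\tau<0.8$.
\end{proof}

\subsection{Continuation}

\begin{lem}\label{lem:cont}
The solution in (B) belongs to an analytic family $G_d$ of admissible solutions, $1.8\le d\le2$. For each of them $\widehat L$ has exactly one eigenvalue outside the open unit disc. This eigenvalue $\delta=\delta(d)>1$ is simple and analytic in $d$.
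\end{lem}

\begin{proof}
The solution in (B) is admissible, because $\nu\circ G=G''/G'^2$. For any admissible solution, the map $X\mapsto G(\tau X)^d$ sends $[0,1]$ into itself. Its derivative has modulus $\lambda u'(az)/u'(z)\le\lambda e^{0.3(1+\lambda)}<1$, where $z=G(X)$. So the $r$-neighbourhood of $[0,1]$ is good for all small $r$. By Lemma~\ref{lem:L} and the implicit function theorem, the solution continues uniquely and analytically to nearby degrees. By Lemma~\ref{lem:bounds}, it remains admissible.

It remains to show that admissible solutions form a compact set. Suppose that on the $r$-neighbourhood $I_r$ of $I$ the function $u$ is holomorphic, $u'\ne0$ and $|S|\le1$. This is true for some $r>0$. If $r\le r_0$, a small absolute constant, then $\nu'=-S-\nu^2/2$ keeps $\nu,u',u$ within $O(r_0)$ of their values on $I$. Hence $\sigma=u(az)^{1/d}$ is holomorphic on $I_{2r}$ with $0<|\sigma'|<1/2$, and so it maps $I_{2r}$ into $I_r$. The relation $u=\tau^{-1}u\circ\sigma$ extends $u$ to $I_{2r}$, where~\eqref{eq:S} gives $|S|\le0.17+0.25+0.13<1$. By repeating this we reach $I_{r_0}$. Thus the functions $G$ are uniformly bounded on a fixed complex neighbourhood of $[0,1]$, and compactness follows.

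The family therefore extends over $[1.8,2]$. No eigenvalue crosses the unit circle, so the count in (B) persists.
\end{proof}

\section{The summation operator}\label{sec:sum}

Define
\[
L_0\varphi=\varphi\circ\sigma+\varphi(az),\qquad M\psi=\sigma'\,\psi\circ\sigma-\lambda\psi(az).
\]
The pair $(G,Y+\phi\circ G)$ is fixed by $T_d$ exactly when $L_0\phi=b\phi$ with $b\neq0$ and $\phi(1)=1$. Since $L_01=2$ and $(L_0\varphi)'=M\varphi'$, the nonzero spectrum of $L_0$ consists of that of $M$ together with $2$.

\begin{lem}\label{lem:M}
For the solution $G_d$, the operator $M$ has at most one eigenvalue with $|\mu|\ge\frac54\tau$, counted with algebraic multiplicity. If it exists, then $-0.275\le\mu<0$ and its eigenfunction has no zero on $I$. If moreover $d=1.8$, then $\delta\mu>-1$.
\end{lem}

\begin{proof}
Write $\psi=\xi+\eta\,(z+0.4)+R$ with $R(0)=R'(0)=0$. Let $C_-$ and $C_+$ be the maxima of $|\psi''|$ on $[a,0]$ and $[0,1]$. The first two coordinates of $M\psi$ are
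\[
m_{11}\xi+m_{12}\eta+\int_0^sk_1\psi'',\qquad m_{21}\xi+m_{22}\eta+\int_0^sk_2\psi'',
\]
where
\begin{align*}
m_{11}&=\sigma_1(1+0.4\omega_0)-\lambda,& m_{12}&=\sigma_1(s+0.4)-0.4(\lambda+m_{22}),\\
m_{21}&=-\sigma_1\omega_0,& m_{22}&=\lambda^2+\sigma_1\bigl(\sigma_1-\omega_0(s+0.4)\bigr),\\
k_2(t)&=\sigma_1\bigl(\sigma_1-\omega_0(s-t)\bigr),& k_1(t)&=\sigma_1(s-t)-0.4k_2(t).
\end{align*}
Lemma~\ref{lem:bounds} gives
\begin{gather*}
-0.244\le m_{11}\le-0.147,\qquad|m_{22}-\lambda^2|\le0.012,\qquad m_{22}\ge0.109,\\
|m_{12}|\le0.051,\qquad|m_{21}|\le0.031,\qquad\int_0^s|k_1|\le0.06,\qquad\int_0^s|k_2|\le0.024 .
\end{gather*}
Put $A=\sigma'''=\sigma'(S_\sigma+\frac32\omega^2)$ and $B=3\sigma'^2\omega$. Then
\begin{align*}
(M\psi)''+\lambda^3\psi''(az)={}&A\xi+\bigl(A(\sigma+0.4)-B\bigr)\eta+\sigma'^3\psi''\circ\sigma\\
&+\int_0^{\sigma}\bigl(A(\sigma-t)-B\bigr)\psi''(t)\,dt .
\end{align*}
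We have $\frac32\omega(\sigma+0.4)\le0.45\le3\sigma'$. So the coefficient of $\eta$ lies between $-B$ and $\sigma'S_\sigma(\sigma+0.4)$. The kernel in the integral has $L^1$ norm at most $\max(A/2,B)$. By the table, the modulus of the right side is at most
\begin{equation}\label{eq:tail}
\begin{aligned}
&0.028(|\xi|+|\eta|)+0.025C_+&&\text{on }[0,1],\\
&0.044(|\xi|+|\eta|+C_+)&&\text{on }[a,0].
\end{aligned}
\end{equation}

\emph{Location.} Let $M\psi=\mu\psi$ with $\psi\neq0$ and $|\mu|\ge\frac54\tau$. Then $|\mu|\ge0.1875$ and $\lambda^3\le0.33|\mu|$. Using~\eqref{eq:tail} and eliminating $C_-$, we find
\begin{equation}\label{eq:Cp}
0.1275\,C_+\le0.0426\,(|\xi|+|\eta|).
\end{equation}
The equations for the first two coordinates now give
\begin{equation}\label{eq:two}
|\mu-m_{11}||\xi|\le0.0201|\xi|+0.072|\eta|,\qquad(|\mu-m_{22}|-0.009)|\eta|\le0.04|\xi| .
\end{equation}
Since $|\mu-m_{22}|\ge\tau/4-0.012\ge0.0255$, we must have $\xi\ne0$. Normalise $\xi=1$ and apply~\eqref{eq:two} three times.

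First, $|\mu-m_{11}|\le0.196$. So $2\operatorname{Re}\mu<m_{22}$, and $|\mu-m_{22}|\ge|\mu|$. Second, $|\mu-m_{11}|\le0.037$. So $\operatorname{Re}\mu\le-0.183$, and $|\mu-m_{22}|\ge0.29$. Third,
\[
|\mu-m_{11}|\le0.031,\qquad|\eta|\le0.143,\qquad C_+\le0.39,\qquad C_-\le0.49 .
\]
In particular $|\psi-1|<1$ on $I$.

\emph{Uniqueness.} As $\xi\ne0$ on eigenfunctions, the eigenspace is a line. Suppose that there is a second eigenvalue $\tilde\mu$ in the region, or a Jordan block, in which case put $\tilde\mu=\mu$. Then there is a function $\tilde\psi$ with $\tilde\xi=0$ and $(M-\tilde\mu)\tilde\psi=\psi$. Repeating the estimates with this inhomogeneous term gives
\[
0.1275\,\tilde C_+\le0.0426|\tilde\eta|+C_++0.33C_-,\qquad0.29|\tilde\eta|\le0.024\tilde C_++0.143 .
\]
So $\tilde C_+\le4.7$ and $|\tilde\eta|\le0.9$. The first coordinate gives $1\le0.051|\tilde\eta|+0.06\tilde C_+<0.33$, a contradiction. Being unique, $\mu$ is real.

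\emph{The degree $1.8$.} Here $0.3485\le\lambda\le0.3737$, and $\sigma_1\ge\lambda^{0.2}/(1.8+\lambda)^2\ge0.1738$. So $m_{11}\ge0.181-\lambda$ and $\mu\ge0.15-\lambda$. By Lemma~\ref{lem:L},
\[
\delta|\mu|\le(\lambda-0.15)(\lambda^{-1.8}-\lambda^{-1}+1.2).
\]
The right side decreases on this interval and is less than $0.993$ at its left end.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Persistence of the two-cycle}

\begin{thm}[Persistence]\label{thm:persist}
For every real $d$ sufficiently close to $2$, the operator $T_d$ has a cycle $(P_1^d,P_2^d)$ of exact period two, equal at $d=2$ to the C-type cycle. On a fixed complex neighbourhood of $K$ the cycle is holomorphic, locally unique and analytic in $d$. In particular its scaling constants are analytic in $d$. It extends to a $C^1$ solution of the cycle equations on the real rectangles $\overline{\Omega_k}\cap\mathbb R^2$.
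\end{thm}

\begin{proof}
Let $U$ be a small Kobayashi neighbourhood of $K$. By Lemma~\ref{lem:fold}, $\widetilde G^2>0$ on $K$, so $U$ is good. By Section~\ref{sec:spaces}, a solution of the linearised cycle equations on $U$ continues to a neighbourhood of $\overline\Omega$. By (A) it is zero. The linearised equations are a compact perturbation of the identity, so the implicit function theorem applies. The period is exactly two because $a_1\ne a_2$ near $d=2$.

For the extension, let $\Xi^0=\overline\Omega\cap\mathbb R^2$ and $\Xi^{n+1}=\Delta\Xi^n\cup\Theta\Xi^n$, using the maps for $d=2$. These compact sets decrease, and lie in $U$ for large $n$. Suppose that we have solutions on a real neighbourhood of $\Xi^n$ that tend to $P^*$ in $C^1$ as $d\to2$. Applying $T_d$ extends them, with the same properties, to a neighbourhood of $\Xi^{n-1}$, for $d$ close enough to $2$. Finitely many steps reach $\Xi^0$.
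\end{proof}

\subsection{The FS-type fixed point}

\begin{thm}[An eigenvalue crosses $-1$]\label{thm:fs}
There are degrees $1.8<d_0<d_c<2$ and an analytic family of FS-type fixed points $P_d$, $d_0\le d\le2$, ending at the one in (C), with the following properties.
\begin{enumerate}
\item[(i)] The numbers $2/b$, $\delta$, $2$ and $\delta b$ are simple eigenvalues of $\D T_d(P_d)$. The rest of the spectrum lies in the open unit disc.
\item[(ii)] The function $1+\delta b$ changes sign at $d_c$. It is positive just below $d_c$, negative just above $d_c$, and negative at $d=2$.
\end{enumerate}
Thus $P_d$ is hyperbolic with three expanding directions just below $d_c$, and with four just above $d_c$ and at $d=2$.
\end{thm}

\begin{proof}
By (B) and (C), at $d=2$ the operator $M$ has an eigenvalue $b$ with $\delta b<-1$. Let $d_c$ be the infimum of those $d'\ge1.8$ for which $M$ has a real eigenvalue $b(d)\le-1/\delta(d)$ at every $d\in[d',2]$. Since $1/\delta>\frac54\tau$, Lemma~\ref{lem:M} shows that $b(d)$ is unique and simple, and that $d_c>1.8$. So $b$ is analytic, and it continues a little below $d_c$. By the choice of $d_c$, we have $\delta b=-1$ there, so $d_c<2$. The analytic function $1+\delta b$ is not identically zero. It is nonpositive on $[d_c,2]$, and is positive at points arbitrarily close to the left of $d_c$. This proves (ii).

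Choose $d_0<d_c$ so close to $d_c$ that $|b|>\frac54\tau$ and $\delta|b|>0.9$ on $[d_0,2]$. Then $|b|\le0.275$, $\delta>3$ and $\delta b^2<1$. All other eigenvalues of $M$ are smaller than $b$ in modulus. Let $L_0\phi=b\phi$ with $\phi\ne0$. If $\phi(1)=0$, the equation at $z=1$ gives $\phi(a)=0$. This is impossible, since $\phi'$ has no zero on $I$. So we may normalise $\phi(1)=1$ and put $P_d=(G_d,Y+\phi\circ G_d)$. The product of a thin neighbourhood of $[0,1]$ with a large disc is good for $P_d$.

The first components of $\Delta$ and $\Theta$ do not involve $Y$, and their second components have $Y$-derivative $b$. The terms in $\D T_d(P_d)$ that come from varying $a$ and $b$ are independent of $Y$. Consequently $\partial_Y^k$ intertwines $\D T_d(P_d)$ with an operator of norm $O(|b|^k)$. Every generalised eigenvector with nonzero eigenvalue is therefore a polynomial in $Y$.

The space of polynomials in $Y$ of degree at most $k$ is invariant. For $k\ge1$, the action on the leading coefficient $(w\circ G_d,\varphi\circ G_d)$ is block triangular, with diagonal blocks $b^kL$ and $b^{k-1}L_0$. For $k=0$ the diagonal blocks are $\widehat L$ and
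\[
\varphi\mapsto b^{-1}\bigl(L_0\varphi-(L_0\varphi)(1)\,\phi\bigr).
\]
The nonzero spectrum of the latter is that of $b^{-1}L_0$ with the simple eigenvalue $1$ removed.

By Lemmas~\ref{lem:cont} and~\ref{lem:M}, degree $0$ contributes $\delta$ and $2/b$, and degree $1$ contributes $\delta b$ and $2$. Every other eigenvalue has modulus less than one. The four listed eigenvalues are distinct and each occurs once. This proves (i).
\end{proof}

\subsection{Birth of the two-cycles}

\begin{thm}[Birth]\label{thm:birth}
For all small $\varepsilon>0$ there are a degree $d(\varepsilon)$ and distinct pairs $P_\varepsilon^\pm=(G^\pm,F^\pm)$, holomorphic on a fixed domain and depending analytically on $\varepsilon$, such that
\[
T_{d(\varepsilon)}(P_\varepsilon^+)=P_\varepsilon^-,\qquad T_{d(\varepsilon)}(P_\varepsilon^-)=P_\varepsilon^+ .
\]
As $\varepsilon\to0$, we have $d(\varepsilon)\to d_c$ and $P_\varepsilon^\pm\to P_{d_c}$. Moreover:
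\begin{enumerate}
\item[(i)] The coupling is bidirectional. We have $\partial_YG^\pm=\pm\varepsilon\,w\circ G_{d(\varepsilon)}+O(\varepsilon^2)$, where $Lw=\delta w$ and $w\ne0$. The functions $\partial_XF^\pm$ and $\det DP_\varepsilon^\pm$ have no zero on $[0,1]\times\{0\}$.
\item[(ii)] The derivative of $T_{d(\varepsilon)}^2$ at $P_\varepsilon^\pm$ has four simple real eigenvalues that tend to $4\delta(d_c)^2$, $\delta(d_c)^2$, $4$ and $1$. The rest of its spectrum lies in a fixed disc of radius less than one.
\item[(iii)] The second of these eigenvalues is $1/(b^+b^-)$, where $b^\pm$ are the scaling constants of $P_\varepsilon^\pm$. It corresponds to translation of $y$.
\end{enumerate}
\end{thm}

\begin{proof}
We use a Lyapunov--Schmidt reduction. Let $v_d$ and $\ell_d$ be right and left eigenvectors of $\D T_d(P_d)$ for $\delta b$, analytic in $d$, with $\ell_d(v_d)=1$. For pairs $m,n$ and a real number $c$, consider
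\[
T_d(P_d+m\pm n)=P_d+m\mp n\pm c\,v_d,\qquad\ell_d(n)=\varepsilon .
\]
At $d=d_c$, the linearisation in $(m,n,c)$ is invertible, because $1$ is not an eigenvalue and $-1$ is a simple one. So there is a unique small solution, analytic in $(\varepsilon,d)$. By symmetry, $m$ is even in $\varepsilon$, and $n$ and $c$ are odd. Hence
\[
m=O(\varepsilon^2),\qquad n=\varepsilon v_d+O(\varepsilon^3),\qquad c=\varepsilon\,E(\varepsilon^2,d),
\]
with $E$ analytic and $E(0,d)=1+\delta b$. The two-cycles near $(d_c,P_{d_c})$ correspond exactly to the zeros of $E$ with $\varepsilon\ne0$.

By Theorem~\ref{thm:fs}(ii), $E(0,\cdot)$ has a zero of odd order at $d_c$. The Weierstrass preparation theorem replaces $E$ by a real polynomial in $d$ of odd degree, whose roots tend to $d_c$ as $\varepsilon\to0$. Let $d(\varepsilon)$ be its least real root. The number of distinct roots is constant for small $\varepsilon>0$, so $d(\varepsilon)$ is analytic there. Put $P_\varepsilon^\pm=P_d+m\pm n$ at $d=d(\varepsilon)$.

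By the block structure found above, $v_d$ has degree one in $Y$. The coefficient of $Y$ in its first component is $w\circ G_d$, with $Lw=\delta w$ and $w\ne0$. At $P_d$ the other two functions in (i) equal $(\phi'\circ G_d)G_d'$ and $G_d'$, which have no zero. This proves (i).

The derivative of $T_{d(\varepsilon)}^2$ converges in norm to $\D T_{d_c}(P_{d_c})^2$, and $b=-1/\delta$ at $d_c$. So (ii) follows from Theorem~\ref{thm:fs}(i).

For (iii), conjugate $P_\varepsilon^\pm$ by $y\mapsto y+t$, and rescale both variables to restore the value $(1,1)$ at the origin. Let $v^\pm$ be the derivative of this family at $t=0$. Renormalisation turns a translation by $t$ into one by $t/b^\pm$, so $\D T_d(P_\varepsilon^\pm)v^\pm=v^\mp/b^\pm$. By (i), the first component of $v^\pm$ is
\[
\pm\varepsilon\,(w-w(1)e)\circ G_d+O(\varepsilon^2).
\]
It is nonzero, since $w$ and $e$ are eigenfunctions of $L$ for different eigenvalues. Thus $1/(b^+b^-)$ is an eigenvalue, and it tends to $\delta(d_c)^2$.
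\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The C-type cycle belongs to an analytic family in the degree, and two-cycles are born from the FS-type fixed point at a degree below $2$. Theorem~\ref{thm:birth} also suggests the origin of the C-type spectrum. With Feigenbaum's value of $\delta$, the numbers $4\delta^2,\delta^2,4,1$ are about $87.2,\ 21.8,\ 4,\ 1$. The numerical eigenvalues reported in~\cite{RPB} for $d=2$ are $92.4,\ 22.1,\ 4.19,\ 0.93$.

Three parts of the conjectured picture are not proved here. First, we have not shown that the crossing at $d_c$ is transverse, or that it is the only one. Second, we have not determined the sign of $d(\varepsilon)-d_c$, or excluded that it vanishes. Accordingly the eigenvalue near $1$, the only possible obstruction to hyperbolicity of the new cycles, is not placed on either side of $1$. Third, we have not shown that the arc of Theorem~\ref{thm:birth} reaches the family of Theorem~\ref{thm:persist}. Hyperbolicity of the cycle at $d=2$ also remains open. A validated computation of the derivatives of $E$, followed by a validated continuation in $\varepsilon$, would be a natural approach to these questions.

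\begin{thebibliography}{99}
\bibitem{BO} A.~Burbanks and A.~Osbaldestin, Existence of the FS-type renormalisation fixed point for unidirectionally-coupled pairs of maps, \emph{J. Phys. A} 56 (2023).
\bibitem{BOT} A.~Burbanks, A.~Osbaldestin and J.~Thurlby, Rigorous computer-assisted bounds on renormalisation fixed point functions, eigenfunctions, and universal constants, arXiv:2103.05991.
\bibitem{CS} J.~Cruz and D.~Smania, Renormalization for critical orders close to $2\mathbb N$, arXiv:1001.1271.
\bibitem{EE} J.-P.~Eckmann and H.~Epstein, Bounds on the unstable eigenvalue for period doubling, \emph{Comm. Math. Phys.} 128 (1990).
\bibitem{Eps} H.~Epstein, New proofs of the existence of the Feigenbaum functions, \emph{Comm. Math. Phys.} 106 (1986).
\bibitem{GY} I.~Gorbovickis and M.~Yampolsky, Renormalization for unimodal maps with non-integer exponents, arXiv:1702.01214.
\bibitem{KMS} S.~P.~Kuznetsov, A.~A.~Mailybaev and I.~R.~Sataev, Birth of a new class of period-doubling scaling behavior as a result of bifurcation in the renormalization equation, \emph{J. Stat. Phys.} 130 (2008).
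\bibitem{KS} S.~P.~Kuznetsov and I.~R.~Sataev, Period-doubling for two-dimensional non-invertible maps: renormalization group analysis and quantitative universality, \emph{Physica D} 101 (1997).
\bibitem{Lan} O.~E.~Lanford III, A computer-assisted proof of the Feigenbaum conjectures, \emph{Bull. Amer. Math. Soc.} 6 (1982).
\bibitem{Mac} R.~S.~MacKay, \emph{Renormalisation in Area-Preserving Maps}, World Scientific, 1993.
\bibitem{RPB} Z.~Rahman, M.~Pickett and A.~Burbanks, Existence of the C-type renormalisation two-cycle, arXiv:2606.06274.
\end{thebibliography}

\end{document}
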